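# The cyclic structure of multimodal maps

Claude

*Autonomous unpublished manuscript*

**Abstract**

Gannon counted the unimodal permutations whose cycles have prescribed shapes. Adin, Elizalde, Gessel and Roichman recently found the analogue for permutations with any descent set. We solve the problem for arbitrary self-maps of a finite chain, with any number of monotone pieces and no restriction on the components. The answer is a product formula, which comes from an associative, noncommutative way of adding maps. We also construct a bijection from sums to shuffles which preserves the descent set exactly, and extend the corresponding equidistribution to finite Coxeter groups. Finally we prove a converse to Gannon's theorem: just seven pattern-closed sets of permutations obey his formula.

## 1. Introduction

Write $I_n:=\{1,2,\ldots,n\}$. By a *map* we mean any function $f:I_n\to I_n$, displayed as $[f(1),\ldots,f(n)]$. It is *unimodal* if, for some $m$,

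(i) $a<b\le m\ \Rightarrow\ f(a)\le f(b)$, and

(ii) $m\le a<b\ \Rightarrow\ f(a)\ge f(b)$.

As in [5], $\Delta(\star)$ is the set of unimodal permutations, $\Delta_\star$ is the set of cyclic ones, and $\|J\|$ is the cardinality of $J$.

When $f(J)\subseteq J$, the *shape* of $f|_J$ is the map obtained by renumbering $J$ in increasing order. Two points lie in the same *component* of $f$ if their forward orbits meet. Each component contains exactly one cycle, and the components of a permutation are its cycles. For a connected map $K$, let $N_f(K)$ be the number of components of $f$ of shape $K$. Put $y^{N_f}=\prod_K y_K^{N_f(K)}$.

Gannon [5] proved that, for any nonzero finitely supported $N:\Delta_\star\to\{0,1,2,\ldots\}$, the number of $\delta\in\Delta(\star)$ with $N_\delta=N$ is

$${\cal N}(N)=2^{\ell-1},\tag{1}$$

where $\ell$ is the number of shapes on which $N$ is nonzero. He suggested three directions for further work: multimodal permutations; unimodal maps which are not bijective, as in the population models of [11]; and other *closed* sets of permutations, meaning sets which contain every pattern of each of their members.

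The first direction is by now well explored. Gessel and Reutenauer [6] used necklaces to count permutations by cycle type and descent set. Signed versions appear in [10,12,2], and the unimodal and alternating cycle enumerators in [13,4]. These formulas record only the lengths of the cycles. The strongest result we know about shapes is that of Adin, Elizalde, Gessel and Roichman [1]. Let ${\rm Des}(f)=\{a: f(a)>f(a+1)\}$. Let $F_f$ be the sum of $x_{i_1}\cdots x_{i_n}$ over all $i_1\le\cdots\le i_n$ with $i_a<i_{a+1}$ for $a\in{\rm Des}(f)$. They show that, for permutations,

$$\sum_{N_\pi=N}F_\pi=\prod_c h_{N(c)}[F_c],\tag{2}$$

where $h_m[\,\cdot\,]$ is plethysm with a complete symmetric function. They also show that if two permutations have no cycle shape in common, then Des has the same distribution on their sums (defined in section 2) as on their shuffles.

Our main result, Theorem 3, describes every way of fitting arbitrary connected maps together into a map with a prescribed sequence of rises and falls. It contains (1) and (2), and it answers Gannon's second question. For example, let $p(f)$ be the number of points at which $f$ takes its largest value. If $K_1,\ldots,K_\ell$ are connected unimodal maps whose cycles have distinct shapes, then exactly

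$$\prod_{j\ne j_0}\bigl(p(K_j)+1\bigr)\tag{3}$$

unimodal maps have these components. Here $K_{j_0}$ is the component containing the largest value, which turns out to be the same in all of them. Corollary 4 also gives the count with no hypothesis on the components.

Theorem 5 extends the equidistribution of [1] to all maps, and shows that its hypothesis is necessary. The bijective proof in [1] uses a separate bijection for each condition ${\rm Des}\subseteq D$, and these need not preserve the descent set. We give a single bijection which does; to our knowledge this is new even for permutations. In section 3 we count maps by their cycles alone, find all closed sets obeying (1), and pass to Coxeter groups.

## 2. The monoidal structure

Fix a *signature*, that is, a finite or infinite list $s_1,s_2,\ldots$ of relations taken from $\le,<,\ge,>$. Its indices are called *colours*. Colour $i$ has sign $+1$ if $s_i$ is $\le$ or $<$, and sign $-1$ otherwise. A *colouring* of a map $f$ is a weakly increasing function $\kappa$ from $I_n$ to the colours such that

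$$a<b\ \text{ and }\ \kappa(a)=\kappa(b)=i\quad\Rightarrow\quad f(a)\ s_i\ f(b).$$

Thus $\kappa$ divides the domain into consecutive pieces, possibly empty, on which $f$ is monotone in the prescribed way. Put $x^\kappa=\prod_a x_{\kappa(a)}$.

Colourings restrict to invariant subsets. A *coloured cycle* is a cyclic permutation with a colouring. It is *positive* or *negative* according to the product of the signs of its points. For a connected coloured map $K$, write $\gamma(K)$ for the coloured shape of its cycle.

We use itineraries as in [9], and necklaces as in [6,10,12,2]. The *itinerary* of a point $a$ is $\underline a=(\kappa(f^t a))_{t\ge0}$. Let $\epsilon_t(a)$ be the product of the signs of its first $t$ terms. If $\underline a$ and $\underline b$ first differ at index $t$, write $\underline a\prec\underline b$ when $\epsilon_t(a)\bigl(\kappa(f^tb)-\kappa(f^ta)\bigr)>0$. This is a total order on sequences of colours. Induction on $t$ gives the following.

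**Lemma 1.** *Suppose that the itineraries of $a$ and $b$ in a coloured map agree in their first $t$ terms, and that $f^ta\ne f^tb$. Then $b-a$ and $\epsilon_t(a)(f^tb-f^ta)$ have the same sign. In particular, $\underline a\prec\underline b$ implies $a<b$.*

**Lemma 2.** *Let $u$ be an itinerary of a coloured cycle $\gamma$ of length $r$. Let $q$ be the least period of $u$, and $\epsilon$ the product of the signs in one period. Then either $r=q$, or $r=2q$ and $\epsilon=-1$. Moreover $u$ and $r$ determine $\gamma$.*

**Proof.** The points with itinerary $u$ form a single cycle of $\gamma^q$, of length $r/q$. By Lemma 1, $\gamma^q$ is increasing on them if $\epsilon=1$ and decreasing if $\epsilon=-1$. An increasing permutation is the identity and a decreasing one is an involution, which proves the first claim.

Let $a$ be the least of these points. The colours of all the $\gamma^ta$ are given by $u$. Lemma 1 orders any two with different itineraries. When $r=2q$ it also orders $\gamma^ta$ and $\gamma^{t+q}a$, since $a<\gamma^qa$. ∎

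Now take connected coloured maps $K_1,\ldots,K_r$, and let $f$ and $\kappa$ be the induced functions on the disjoint union of their domains. Call a linear order on this union *admissible* if it extends the order of each $K_j$ and makes $\kappa$ a colouring of $f$.

**Theorem 3.** (a) *If two of the $K_j$ have the same negative coloured cycle, there is no admissible order. Otherwise the admissible orders correspond bijectively to the ways of choosing, for each positive coloured cycle $\gamma$, a linear order on $\{j:\gamma(K_j)=\gamma\}$. This correspondence commutes with the deletion of components.*

(b) *Let $Y_\gamma=\sum x^\kappa y_K$, summed over the connected coloured maps $(K,\kappa)$ with coloured cycle $\gamma$. Then, summing over all coloured maps including the empty one,*

$$\sum_{(f,\kappa)}x^\kappa y^{N_f}=\prod_{\gamma\ {\rm positive}}\frac1{1-Y_\gamma}\ \prod_{\gamma\ {\rm negative}}(1+Y_\gamma).\tag{4}$$

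**Proof of (a).** Points in different components have different images. So an order extending those of the $K_j$ is admissible iff, for all $a,b$ in different components,

(A) $\kappa(a)<\kappa(b)$ implies $a<b$, and

(B) if $\kappa(a)=\kappa(b)$, then $f$ preserves or reverses the order of $a,b$ according to the sign of this colour.

Choose one sequence $u$ from each shift orbit of periodic sequences of colours, with $q,\epsilon$ as in Lemma 2. Let $B_u$ be the set of periodic points of $f$ with itinerary $u$. Call an order on $B_u$ *good* if it extends the orders of the components and makes $f^q|_{B_u}$ monotone with sign $\epsilon$. By Lemma 1, an admissible order restricts to a good order on each $B_u$. We claim that any family of good orders comes from exactly one admissible order.

Lemma 1 leaves only one candidate. Points with different itineraries must be ordered by $\prec$. Let $E$ be the set of all points with some given itinerary, and choose $t$ and $u$ with $f^t(E)\subseteq B_u$. We must order $E$ by pulling back the order of $B_u$ along $f^t$, reversed if $\epsilon_t=-1$ on $E$. Points with the same image under $f^t$ lie in one component, and keep the order they have there.

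This defines a linear order. By Lemma 1, applied within each $K_j$, it extends the orders of the components. Two possible values of $t$ differ by a multiple of $q$, so goodness shows that the order is independent of $t$ and agrees with the given one on $B_u$. Condition (A) follows from the definition of $\prec$, and so does (B) when $\underline a\ne\underline b$. When $\underline a=\underline b$, condition (B) follows by using $t+1$ for $a,b$ and $t$ for $f(a),f(b)$, with $t$ suitably large. This proves the claim.

It remains to list the good orders on $B_u$, using Lemma 2.

* If $\epsilon=1$, the components meeting $B_u$ all have the same positive coloured cycle. Each contributes one point, and $f^q$ is the identity on $B_u$. Every order is good.

* If $\epsilon=-1$, at most two coloured cycles occur. One is negative, of length $q$, and contributes a fixed point of $f^q$. The other is positive, of length $2q$, and contributes a transposition. This involution can be made decreasing iff it has at most one fixed point. The fixed point then lies in the middle, and the transpositions are nested around it in an arbitrary order, which we read from the outside in.

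Both descriptions commute with deleting components.

**Proof of (b).** Two admissible orders give the same coloured map iff they differ by a permutation of equal $K_j$. So by (a), a coloured map amounts to a finite sequence of connected coloured maps with cycle $\gamma$ for each coloured cycle $\gamma$. Almost all of these sequences are empty, and those with $\gamma$ negative have length at most 1. This is (4). ∎

**Definition.** *If the coloured maps $f,g$ have no negative coloured cycle in common, let $f\boxplus g$ be the coloured map obtained by concatenating their sequences, for each $\gamma$.*

This operation is associative, contains $f$ and $g$ as restrictions, and obeys $N_{f\boxplus g}=N_f+N_g$. It is commutative on permutations, but not on maps in general.

Keeping the colouring matters here. The operation of [5] forgets it, and is not associative, contrary to Proposition 7(b) of the 1999 preprint. With the definition given there, $([21]\boxplus[1])\boxplus[21]=[54321]$, whereas $[21]\boxplus([1]\boxplus[21])=[15432]$. Formula (1) is unaffected.

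For the signature $\le,\le,\ldots$, the sum of $x^\kappa$ over the colourings of $f$ is $F_f$. The series $F_f$ for different descent sets are linearly independent. So (4) determines the number of maps with any given descent set and component shapes. Setting $y_K=0$ for nonbijective $K$ gives (2).

Now take the signature $\le,\ge$, and call a colouring a *cut*. A map has a cut iff it is unimodal. The $p(f)$ points where it takes its largest value then form an interval. There are $p(f)+1$ cuts, and they agree outside this interval. The interval lies in a single component, which we call the *top* one. The cuts of $f$ restrict bijectively to those of its top component.

For a connected unimodal $K$, let $\alpha_K$ and $\beta_K$ count the cuts which make its cycle positive and negative, respectively. Also single out one cut of $K$, say the rightmost, and use it to define two sets of connected cut maps:

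* ${\cal L}_K$ consists of those $L$ for which $L\boxplus K$ is defined and has the factor $K$ on top;

* ${\cal R}_K$ consists of those $L$ with $\gamma(L)=\gamma(K)$ for which $K\boxplus L$ is defined and has the factor $K$ on top.

Membership is decided by comparing the two largest values, using the rule in the proof of Theorem 3. For a set ${\cal L}$ of connected cut maps, let $G({\cal L})$ be the right side of (4) with $x_1=x_2=1$ and each $Y_\gamma$ summed only over ${\cal L}$.

**Corollary 4.** *Let $f$ run over the nonempty unimodal maps, and $K$ over the connected ones.*

(a) *With $K\to\delta$ meaning that the cycle of $K$ has shape $\delta$,*

$$1+\sum_f(p(f)+1)\,y^{N_f}=\prod_{\delta\in\Delta_\star}\frac{1+\sum_{K\to\delta}\beta_Ky_K}{1-\sum_{K\to\delta}\alpha_Ky_K}.\tag{5}$$

(b) *Without the weights,* $\ \sum_f y^{N_f}=\sum_K y_K\,G({\cal L}_K)\,G({\cal R}_K)$.

(c) *If the cycles of $K_1,\ldots,K_\ell$ have distinct shapes, then all unimodal maps with these components have the same top component, and their number is given by (3).*

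**Proof.** (a) The two cuts of $\delta\in\Delta_\star$ differ in the colour of one point. So one is positive and one is negative, and (4) becomes (5).

(b) Give $f$ the cut inducing the chosen cut on its top component $K$. Then $f=f'\boxplus K\boxplus f''$ uniquely, where $f''$ consists of the entries after $K$ in the sequence of $\gamma(K)$. By the last assertion of Theorem 3(a), such a product is defined and has $K$ on top iff the components of $f'$ lie in ${\cal L}_K$ and those of $f''$ lie in ${\cal R}_K$.

(c) Each choice of cuts of the $K_j$ has exactly one admissible order. First let $\ell=2$, and suppose $K_1$ is on top for the cuts $(\kappa_1,\kappa_2)$. Moving the cut of the resulting map shows that $K_1$ is on top for every $(\kappa_1',\kappa_2)$. Likewise, if $K_2$ were on top for some $(\kappa_1',\kappa_2')$, it would be on top for $(\kappa_1',\kappa_2)$, a contradiction. Restricting to pairs gives the first claim for all $\ell$. So each of the maps being counted has $p(K_{j_0})+1$ cuts, and together they have $\prod_j(p(K_j)+1)$. ∎

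For permutations $p=\alpha=\beta=1$, so (5) reduces to (1). For a nonbijective example, $[1,1]$ has $(\alpha,\beta)=(2,1)$ and $[2,2]$ has $(\alpha,\beta)=(1,2)$. The coefficient of $y_{[1,1]}y_{[2,2]}$ in (5) is 9. It accounts for $[1,1,4,4]$, $[1,3,3,1]$ and $[2,2,3,3]$, with three cuts each.

We turn to shuffles. Let $f,g$ be maps with domains $X_1=I_k$ and $X_2$, a disjoint copy of $I_l$. Let $h$ be the induced function on $X=X_1\cup X_2$. An *interlacing* is a linear order on $X$ extending the orders of $X_1$ and $X_2$. Let $P_0$ be the one with $X_1$ first.

For interlacings $P,Q$, form the word $w(P,Q)$ by listing $X$ in the order $P$ and replacing each $a$ by the rank of $h(a)$ in $Q$. Then $w(P,P)$ is a *sum* of $f$ and $g$ in the sense of [5]. On the other hand, $w(P,P_0)$ is a *shuffle* of the words $f(1),\ldots,f(k)$ and $g(1)+k,\ldots,g(l)+k$.

Here is a procedure for passing from one to the other. A *pair* will mean a set $e=\{a,b\}$ with $a\in X_1$ and $b\in X_2$. A *state* $(P,R)$ consists of an interlacing $P$ and any linear order $R$ on $X$. Its descent set is that of the word of $R$-ranks, listed in the order $P$. If $e$ is adjacent in $R$, the *move* at $e$ is:

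> transpose $e$ in $R$; if $e$ is also adjacent in $P$, transpose it in $P$ too.

A move is its own inverse. It preserves the descent set: either the word of ranks is unchanged, or two consecutive ranks in nonadjacent positions are exchanged. This move is familiar from proofs of shuffle compatibility; see [3].

Call a move *sorting* if it takes the point of $X_1$ to the left in $R$. Two sorting moves available at the same state involve disjoint pairs, so they commute. By the diamond lemma, applying sorting moves until none remains leads to a well-defined state. Let $\Theta(P,R)$ be its first coordinate. Every move is sorting or inverse to a sorting move, so all moves preserve $\Theta$. For fixed $R$ the function $P\mapsto\Theta(P,R)$ is injective, because we can use the same sequence of invertible moves for every $P$.

Finally, given an interlacing $Q$, let $\widehat Q$ order the points $a\in X$ by the $Q$-rank of $h(a)$, with ties broken by the order of $X_1$ or $X_2$. The state $(P,\widehat Q)$ has the same descent set as $w(P,Q)$, and sorting $\widehat Q$ gives $\widehat P_0$. So $\phi(P):=\Theta(P,\widehat P)$ satisfies

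$${\rm Des}\,w(\phi(P),P_0)={\rm Des}\,w(P,P).\tag{6}$$

For example, when $f=[1,1]$ and $g=[2,1]$, two moves take the sum $[4,2,2,1]$ to the shuffle $[4,1,3,1]$.

**Theorem 5.** *If no cycle of $f$ has the same shape as a cycle of $g$, then $\phi$ is a bijection on interlacings. Otherwise the descent sets of $w(P,P)$ and of $w(P,P_0)$ have different distributions as $P$ varies.*

**Proof.** Suppose that $P\ne P'$ and $\phi(P)=\phi(P')$. We will find two cycles of the same shape.

Let $E$ be the set of pairs ordered differently by $P$ and $P'$. A *direct path* between two orders is a sequence of transpositions of adjacent pairs, leading from one to the other and using no pair twice. One exists whenever the two orders agree on $X_1$ and on $X_2$. It uses exactly the pairs on which they differ.

Take a direct path $P=Q_0,Q_1,\ldots,Q_t=P'$, using the pairs $e_1,\ldots,e_t$. The orders $\widehat Q_{i-1}$ and $\widehat Q_i$ differ exactly on the pairs $e$ with $h(e)=e_i$. Joining these orders by direct paths gives a direct path from $\widehat P$ to $\widehat P'$. Perform the corresponding moves, starting at $(P,\widehat P)$. The final state has second coordinate $\widehat P'$ and the same value of $\Theta$ as $(P',\widehat P')$, so it is $(P',\widehat P')$. The first coordinates therefore trace a new direct path from $P$ to $P'$. Two facts follow:

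* $h(E)\subseteq E$;

* if $e,e'\in E$ and $h(e)$ comes before $h(e')$ on the old path, then $e$ comes before $e'$ on the new one.

Let $E_0$ consist of the pairs in $E$ whose two points are periodic. By the first fact, $E_0$ is nonempty and $h$ permutes it. Let $A$ be the set of pairs which occur, on some direct path from $P$ to $P'$, before every other member of $E_0$ and themselves belong to $E_0$. By the second fact, $A$ is invariant under the inverse of $h|_{E_0}$, and hence under $h$.

Each member of $A$ is adjacent in the restriction of $P$ to the periodic points, because that restriction is unchanged until the pair is transposed. Distinct members of $A$ are disjoint. Otherwise they would be $\{a,b\}$ and $\{b,a'\}$ with $b$ between $a$ and $a'$. Reversing both would then reverse $a$ and $a'$, which lie in the same $X_i$.

Choose $\{a,b\}\in A$ with $a\in X_1$. The pairs $\{f^ia,g^ib\}$ are equal or disjoint, and each is adjacent among the periodic points. So $f^ia\mapsto g^ib$ is a well-defined increasing bijection between two cycles, and it conjugates one to the other. These cycles have the same shape. This proves the first assertion.

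For the second, use the signature $\le,\le,\ldots$ and fix colourings of $f$ and $g$. Exactly one $P$ makes them a colouring of the shuffle: within each colour, $X_1$ must come first. At least one $P$ makes them a colouring of the sum, namely that of $f\boxplus g$. If the colourings agree on two cycles of the same shape, then $g\boxplus f$ provides a second $P$. Such colourings exist, since any strictly increasing function is a colouring. Hence $\sum_PF_{w(P,P)}\ne\sum_PF_{w(P,P_0)}$. ∎

## 3. Discussion

We begin with the count in which only the cycles are recorded. The *periodic part* of a map is the shape of its restriction to its periodic points.

**Proposition 6.** *Suppose the signature uses only $\le$ and $\ge$. Define power series $\tau_i$ by $\tau_i=x_i(1+\tau_i)\prod_j(1+\tau_j)$. The sum of $x^\kappa$ over the coloured maps with a given coloured periodic part $(\pi,\lambda)$ is $\prod_a\tau_{\lambda(a)}$.*

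**Proof.** A map is built from its periodic part by repeatedly adjoining a point with no preimage. We may freely choose the image $b$ of the new point, its colour $i$, and its place among the preimages of $b$ of colour $i$. These choices determine its position. So the maps in question are obtained by attaching coloured trees to $\pi$, with the preimages of each point of each colour arranged in a list.

The trees whose root has colour $i$ have generating function $T_i=x_i\prod_j(1-T_j)^{-1}$. A periodic point $a$ of colour $i$ divides its own list in two. Together with the trees attached to $\pi(a)$, it therefore contributes $T_i/(1-T_i)$. This series satisfies the equation for $\tau_i$. ∎

In particular, the sum of $F_f$ over the maps with periodic part $\pi$ is $F_\pi(\tau_1,\tau_2,\ldots)$. So the Gessel–Reutenauer formula [6] extends to all maps by the substitution $x_i\mapsto\tau_i$.

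With $k$ colours, setting every $x_i=z$ gives $\tau=z(1+\tau)^{k+1}$. By Lagrange inversion, a coloured permutation of $I_r$ is the periodic part of exactly

$$\frac rn\binom{(k+1)n}{n-r}\tag{7}$$

coloured maps on $I_n$, whatever its shape. The case of increasing maps is in [7].

For example, choose uniformly one of the $\binom{3n-1}{n}$ unimodal maps on $I_n$ equipped with a cut. By (7), it has $r$ periodic points with probability

$$2^r\,\frac rn\binom{3n}{n-r}\Big/\binom{3n-1}{n}\le\frac{3r}{2n}.$$

Given $r$, its periodic part is a uniform unimodal permutation. Equation (7) of [5] says that the proportion of unimodal permutations of $I_r$ containing a given $\delta\in\Delta_\star$ of length $d$ tends to $2/(2^d+1)$. The same limit therefore holds for our random map. For instance, it has a fixed point with probability tending to $\frac23$.

Next we consider other closed sets. Say that a nonempty closed set $S$ *obeys* (1) if that formula counts its members for every nonzero finitely supported $N$ on the cyclic permutations in $S$. This property is preserved by inversion and by conjugation with $[n,\ldots,2,1]$.

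**Theorem 7.** *Exactly seven closed sets obey (1). They are the set of identity permutations, the four images of $\Delta(\star)$ under these symmetries, and the two images of the set of unimodal involutions.*

**Proof.** The set $\Delta(\star)$ consists of the permutations avoiding $[213]$ and $[312]$. The unimodal involutions are those which also avoid $[231]$. So the seven sets are closed, and they obey (1) by Corollary 4.

For the converse we need three finite checks, on 10, 15 and 20 sums respectively.

(a) The sums of $[21]$ and $[231]$ avoiding $[321]$ are $[21453]$, $[23154]$, $[24513]$ and $[34152]$. Only the last two avoid $[2143]$.

(b) The sums of $[21]$ and the 4-cycle $[2413]$ avoiding $[321]$ are $[214635]$, $[241365]$, $[251634]$, $[341625]$ and $[356124]$. Only the last avoids $[2143]$.

(c) The sums of $[231]$ and $[312]$ avoiding $[213]$ are $[265341]$ and $[614532]$.

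Let $S$ obey (1). If $[21]\notin S$, then $S$ is the set of identity permutations. So assume $[21]\in S$. Then $S$ contains exactly two of $[132],[213],[321]$, and exactly one of $[2143],[3412],[4321]$. It also contains exactly two transpositions of $I_4$.

**Case i.** $[321]\notin S$.

Suppose $[3412]\notin S$. Then the member of $S$ made of three 2-cycles is $[214365]$. It contains the three transpositions $[1243],[1324],[2134]$, which is impossible.

So $[3412]\in S$, whence $[2143]\notin S$ and $[231]\in S$. By (a), $S$ contains $[24513]$, and therefore $[2413]$. Now (b) contradicts (1). So this case does not occur.

**Case ii.** $[321]\in S$.

By symmetry assume $[213]\notin S$. Suppose $S$ contains both $[231]$ and $[312]$. By (c) it contains $[265341]$, and hence the transpositions $[1432]$ and $[4231]$. The only sums of $[231]$ and two fixed points which avoid $[213]$ are $[12453]$, $[13542]$ and $[25341]$. Two of these lie in $S$, and each of the first two contains $[1243]$. This gives a third transposition, which is impossible.

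After inverting if necessary, we therefore have $[312]\notin S$, so $S\subseteq\Delta(\star)$. Both sets obey (1), so $S$ contains every unimodal permutation whose cycles lie in $S$. If $[231]\notin S$, then $S$ is the set of unimodal involutions.

If $[231]\in S$, then for every $m$ the set $S$ contains

$$[m+1,\ldots,2m,\ 3m,\ldots,2m+1,\ m,\ldots,1],$$

all of whose cycles have shape $[231]$. Hence $S$ contains every cycle $[2,3,\ldots,k,1]$, and so has members of every cycle type. Its number of members of size $n$ thus grows faster than any polynomial.

On the other hand, encode a unimodal permutation of $I_n$ by the binary word recording on which side of $n$ each smaller value lies. Subwords give patterns. Only $\sum_{i<d}\binom{n-1}{i}$ binary words of length $n-1$ avoid a given subword of length $d$. So every proper closed subset of $\Delta(\star)$ has polynomial growth, and $S=\Delta(\star)$. ∎

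The relation between sums and shuffles is not special to the symmetric group. Let $W$ be a finite Coxeter group with simple reflections $\Sigma$ and root system $\Phi$; the standard facts used below are in [8, Ch. 1]. Write $e(\beta)=\pm1$ for the sign of a root, and ${\rm Des}(w)$ for the set of $s\in\Sigma$ whose simple root is made negative by $w$.

For $A\subseteq\Sigma$, let $W_A$ be the parabolic subgroup and $\Phi_A$ its roots. Let $W^A$ be the set of $u\in W$ with $e(u\beta)=e(\beta)$ for all $\beta\in\Phi_A$. When $W_A$ is a product of two symmetric groups inside a larger one and $g\in W_A$, the elements $ugu^{-1}$ with $u\in W^A$ are the sums, and the elements $gu^{-1}$ are the shuffles.

**Theorem 8.** *Let $g\in W_A$ and $D\subseteq\Sigma$. With $u$ running over $W^A$,*

$$\|\{ugu^{-1}:{\rm Des}(ugu^{-1})\subseteq D\}\|\ \le\ \|\{u:{\rm Des}(gu^{-1})\subseteq D\}\|\ \le\ \|\{u:{\rm Des}(ugu^{-1})\subseteq D\}\|.$$

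*In particular, if the conjugates $ugu^{-1}$ are distinct, then* Des *has the same distribution on them as on the elements $gu^{-1}$.*

**Proof.** Choose a dominant vector $\omega$ with stabiliser $W_{\Sigma\setminus D}$, and a regular dominant vector $\rho$. Then ${\rm Des}(w)\subseteq D$ iff $w$ preserves the signs of the roots orthogonal to $\omega$.

For $\mu\in W\omega$ and $u,v\in W$, let $C(\mu;u,v)$ be the condition that, for every root $\beta$,

$$e(u\beta)=\begin{cases}{\rm sgn}\langle\mu,\beta\rangle&\text{if }\langle\mu,\beta\rangle\ne0,\\ e(vg\beta)&\text{otherwise.}\end{cases}\tag{8}$$

The first line says that $u\mu=\omega$. The second then says that ${\rm Des}(vgu^{-1})\subseteq D$. For $u,v\in W^A$ and $\beta\in\Phi_A$, equation (8) does not depend on $u$ or $v$. Call $\mu$ *allowed* if (8) holds on $\Phi_A$ with $u=v=1$.

For allowed $\mu$, the condition $C(\mu;u,1)$ has exactly one solution $u$. It is the element making $\mu+\eta g^{-1}\rho$ dominant for small $\eta>0$, and it lies in $W^A$. So the middle term of the theorem counts the allowed $\mu$. It now suffices to show, for each allowed $\mu$, that $C(\mu;u,u)$ has a solution in $W^A$ and that all solutions give the same conjugate.

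Let $\Psi$ be the set of roots orthogonal to every $g^t\mu$. The condition $C(\mu;u,u)$ is equivalent to the following two:

* for $\beta\notin\Psi$, $e(u\beta)$ is the sign of the first nonzero term of $\langle\mu,g^t\beta\rangle$, $t=0,1,\ldots$;

* for $\beta\in\Psi$, $e(ug\beta)=e(u\beta)$.

Let $d$ be the order of $g$, and let $u$ make $\sum_{t<d}\eta^tg^{-t}\mu+\eta^d\rho$ dominant for small $\eta>0$. The first condition holds, and $e(u\beta)=e(\beta)$ on $\Psi$. Since $\mu$ is allowed, iterating (8) shows that $u\in W^A$. For $\beta\in\Psi$ we have $e(g\beta)=e(\beta)$. If $\beta\in\Phi_A$, this is because $\mu$ is allowed; otherwise it is because $W_A$ preserves the signs of the roots outside $\Phi_A$. So the second condition holds too.

Finally let $u,u'$ be two solutions. Each determines a $g$-invariant positive system of $\Psi$. So there is a unique $z$ in the reflection group of $\Psi$ with $e(u'\beta)=e(uz\beta)$ on $\Psi$. The element $gzg^{-1}$ has the same property, so $z$ commutes with $g$. As $z$ fixes every $g^t\mu$, the first condition gives $e(u'\beta)=e(uz\beta)$ outside $\Psi$ as well. Hence $u'=uz$, and $u'gu'^{-1}=ugu^{-1}$. ∎

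Some questions remain open. We have no analogue of the bijection $\phi$ for general $W$. Formula (7) counts unimodal maps together with their cuts, and we have no closed form for the unweighted count by periodic part alone. Lastly, Theorem 7 concerns the exact law (1), and other laws independent of shape do occur. For instance, $\binom{a+b}{a}$ involutions avoiding $[321]$ and $[3412]$ have $a$ fixed points and $b$ two-cycles. It would be interesting to find all closed sets in which ${\cal N}(N)$ depends only on the multiplicities.

## References

[1] R. M. Adin, S. Elizalde, I. M. Gessel and Y. Roichman, Shuffles of permutations in cycle form, arXiv:2611.15723 (2026).

[2] K. Archer and S. Elizalde, Cyclic permutations realized by signed shifts, J. Comb. 5 (2014) 1–30.

[3] D. Baker-Jarvis and B. E. Sagan, Bijective proofs of shuffle compatibility results, Adv. Appl. Math. 113 (2020) 101973.

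[4] P. Diaconis, J. Fulman and S. Holmes, Analysis of casino shelf shuffling machines, Ann. Appl. Probab. 23 (2013) 1692–1720.

[5] T. Gannon, The cyclic structure of unimodal permutations, arXiv:math/9906207 (1999); Discrete Math. 237 (2001) 149–161.

[6] I. M. Gessel and C. Reutenauer, Counting permutations with given cycle structure and descent set, J. Combin. Theory Ser. A 64 (1993) 189–215.

[7] P. M. Higgins, Combinatorial results for semigroups of order-preserving mappings, Math. Proc. Cambridge Philos. Soc. 113 (1993) 281–296.

[8] J. E. Humphreys, Reflection Groups and Coxeter Groups, Cambridge University Press, 1990.

[9] J. Milnor and W. Thurston, On iterated maps of the interval, Lecture Notes in Mathematics, vol. 1342, Springer, Berlin, 1988, pp. 465–563.

[10] V. Reiner, Signed permutation statistics and cycle type, European J. Combin. 14 (1993) 569–579.

[11] T. D. Rogers and J. R. Pounder, Cycle structure in discrete-density models, Discrete Appl. Math. 4 (1982) 199–210.

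[12] J. Steinhardt, Permutations with ascending and descending blocks, Electron. J. Combin. 17 (2010) R14.

[13] J.-Y. Thibon, The cycle enumerator of unimodal permutations, Ann. Comb. 5 (2001) 493–500.
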